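\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
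\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title[Dimension, multiplicity and length of F-modules]{Dimension, multiplicity and length of F-modules\\ on smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be the ring of Frobenius operators over a ring $R$. For $R=\F_p[x_1,\ldots,x_n]$, Lewis used Hilbert series to attach a Bernstein dimension and a multiplicity to the finitely generated $\FF$-modules whose structure morphism has a kernel of finite length. We extend this theory to every smooth domain over every field of characteristic $p$ and, through generic linear sections, to every finitely generated module. We compute both invariants from the kernel and cokernel of the structure morphism. The multiplicity turns out to vanish on all unit modules, and we show that the next Taylor coefficient of the Hilbert series bounds their $\DD$-module length. As an application, the localization of a polynomial ring in $n$ variables at a polynomial of degree $m$ has $\DD$-module length at most $\sum_{c\le n}\binom mc$, and this bound is sharp.
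\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $R$ be a smooth $k$-algebra that is a domain of dimension $n$, and put $q=p^n$. We study left modules over the ring
\[
\FF=\bigoplus_{e\ge0}RF^e,\qquad Fs=s^pF\quad(s\in R).
\]
Write $\mF(M)=R\otimes_{F,R}M$ for the Frobenius functor, which is faithfully exact. An $\FF$-module $M$ has a \textit{structure morphism}
\[
\theta_M:\mF(M)\to M,\qquad s\otimes m\mapsto sFm,
\]
whose kernel and cokernel we denote by $K_M$ and $C_M$. The module is \textit{unit} when both vanish. The finitely generated unit modules are Lyubeznik's $F$-finite $F$-modules \cite{Lyu}.

For $R=\F_p[x_1,\ldots,x_n]$, Lewis \cite{Lew} filters $\FF$ by word length in $x_1,\ldots,x_n,F$, and calls a filtration on a module \textit{great} when its associated graded module is finitely presented. Extending a computation of Dills and Enescu for $\FF$ itself (see \cite[\S1]{Lew}), Lewis proves the following.

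\begin{theorem*}[Lewis; 2023]
Let $R=\F_p[x_1,\ldots,x_n]$. A finitely generated $\FF$-module $M$ has a great filtration if and only if $K_M$ has finite length. The Hilbert series of such a filtration is
\[
\frac{a(t)}{(1-t)^d\,\bigl(1-t(1+t+\cdots+t^{p-1})^n\bigr)},
\]
where $d=\dim C_M$ and $a(t)$ is a polynomial whose value $a(1)$ depends only on $M$. The modules with $d=0$, called \textit{$F$-holonomic}, form an abelian category that is closed under extensions and contains the finitely generated unit modules, and $a(1)$ is additive on it.
\end{theorem*}

The numbers $d$ and $a(1)$ are the \textit{Bernstein dimension} and the \textit{multiplicity} of $M$. We will remove the restrictions on $R$ and on $K_M$, evaluate the multiplicity, and obtain a bound for length like the one that multiplicity provides for holonomic modules over the Weyl algebra.

The first difficulty is that a smooth algebra has no monomials, and need not be free over its Frobenius twist. We use the following substitute. For a $k$-vector space $V$, write $V^{(p)}=k\otimes_{F,k}V$.

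\begin{dfn}\label{framedef}
Let $P$ be a nonzero finitely generated projective $R$-module. Let $\EE^e$ be the set of additive maps $\varphi:P\to P$ with $\varphi(sy)=s^{p^e}\varphi(y)$ for $s\in R$, so that $\EE=\bigoplus_{e\ge0}\EE^e$ is the ring of Frobenius operators on $P$ in the sense of \cite{LS}. A \textit{frame} on $P$ is a list $f_1,\ldots,f_q\in\EE^1$ such that
\[
\bigoplus_{j=1}^qP^{(p)}\to P,\qquad (c_j\otimes y_j)_j\mapsto\sum_jc_jf_j(y_j)
\]
is bijective.
\end{dfn}

\begin{ex}
If $P=R$, then $\EE=\FF$. Over $k[x_1,\ldots,x_n]$, or any \'etale algebra over it, the operators $f_v=x^vF$ with $v\in\N_{<p}^n$ are a frame on $R$. Over a perfect field, $P$ has a frame exactly when $F_*P\cong P^{\oplus q}$.
\end{ex}

\begin{theorem*}\textbf{\ref{frames}}
Every smooth domain $R$ has a projective module $P$ that carries a frame.
\end{theorem*}

The ring $\EE$ is Morita equivalent to $\FF$ through $M\mapsto\wt M=P\otimes_RM$. In Section 3 we give $f_j$ a weight $w_j\ge1$ and construct a Bernstein filtration on $\EE$. We call the data involved a \textit{Bernstein system}, and the word length filtration is a special case. A filtration on $M$ will mean a compatible filtration of $\wt M$. It is \textit{good} when its associated graded module is finitely generated, and every finitely generated $M$ has a good filtration. Put
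\[
r=\operatorname{rank}P,\qquad g(t)=1-\sum_{j=1}^qt^{w_j}.
\]
Let $\deg_dL\in\N\cup\{\infty\}$ be the degree in dimension $d$ of an $R$-module $L$, taken with respect to the algebra generators in the system. In particular $\deg_0L=\dim_kL$.

\begin{theorem*}\textbf{\ref{hilbert}}
Let $\Omega$ be any good filtration on a finitely generated $\FF$-module $M$, and let $d=\dim C_M$. Then $\Omega$ is great if and only if $K_M$ has finite length. In that case
\[
\HS_\Omega(t)=\frac{a(t)}{(1-t)^dg(t)},\qquad a(t)\in\Z[t],\qquad \frac{a(1)}{r}=\deg_dC_M-\deg_dK_M.
\]
\end{theorem*}

So the multiplicity $a(1)/r$ of an $F$-holonomic module is the index $\dim_kC_M-\dim_kK_M$ of its structure morphism. The formula also makes independence of the filtration immediate. Our proof needs neither the Gr\"obner bases nor the comparison of filtrations in \cite{Lew}.

Because $k$ is arbitrary, the theorem applies to the section $M^{[d]}$ of $M$ by a generic linear space of codimension $d$, which for $d>0$ is defined over an imperfect field. This lets us drop the hypothesis on $K_M$.

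\begin{theorem*}\textbf{\ref{general}}
For every finitely generated $\FF$-module $M$ there is a least $d=\delta(M)\le n$ such that $M^{[d]}$ is $F$-holonomic. It is the least $d$ with $\deg_d(K_M\oplus C_M)<\infty$, and the multiplicity of this section is
\[
e(M)=\deg_dC_M-\deg_dK_M.
\]
If $M$ has a great filtration, then $\delta(M)$ and $e(M)$ are the numbers $d$ and $a(1)/r$ above.
\end{theorem*}

For each $d$, the finitely presented modules with $\delta\le d$ form an abelian category with an additive multiplicity (Theorem \ref{category}). The case $d=0$ is the $F$-holonomic category.

The formula shows that $e(M)=0$ for every finitely generated unit module, and so for every local cohomology module $H^i_I(R)$. Multiplicity therefore says nothing about their length, but the next coefficient does. Let $\DD$ be the ring of $k$-linear differential operators on $R$, and let $\ell_\DD$ denote length over it.

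\begin{theorem*}\textbf{\ref{length}}
Let $\Omega$ be any good filtration on a finitely generated unit module $M$. Then $g(t)\HS_\Omega(t)=(1-t)b(t)$ with $b(t)\in\N[t]$, and $\ell_\DD(M)\le b(1)$.
\end{theorem*}

Finiteness of the length is due to Lyubeznik \cite{Lyu} (see also \cite{BB}). The new point is the bound. For a polynomial $h$ of degree $m$ in $n$ variables, Katzman, Ma, Smirnov and Zhang \cite{KMSZ} proved in every characteristic that $\ell_\DD(R_h)\le(m+1)^n$. Finer results in characteristic $p$ are known under restrictions on the singularities of $h$ \cite{KMSZ,Bit,HW}. With generic sections we find the optimal bound in characteristic $p$, which is asymptotically smaller by a factor of $n!$.

\begin{theorem*}\textbf{\ref{sharp}}
Let $R=k[x_1,\ldots,x_n]$ and let $h\in R$ be nonzero of degree $m$. Then $\ell_\DD(R_h)\le\sum_{c=0}^n\binom mc$, with equality if $h$ defines $m$ hyperplanes in general position.
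\end{theorem*}

\begin{remark}
When $K_M$ has infinite length, our invariants come from the Hilbert series of a section of $M$. The Hilbert series of $M$ itself need not have the form in Lewis's theorem, even if $M$ is finitely presented (Example \ref{nongreat}).
\end{remark}

\begin{remark}
Lemma \ref{contract} and the proof of Theorem \ref{strict} adapt arguments from \cite[\S6]{Lew}. Estimates of this kind go back to Anderson \cite{And}. Lemma \ref{fp} is due to Emerton \cite{Em}, and Proposition \ref{gradedfp} is modelled on it and on \cite[\S4]{Lew}. The index formula is analogous to the Schreier--Lewin formula for free algebras \cite{Lewin}. Theorem \ref{frames} builds on the familiar eigenspace decomposition of Frobenius on Grothendieck groups (see \cite{Rob}). Counting composition factors by Frobenius-stable subspaces is an idea of \cite[\S4]{Lyu} that is also used in \cite{KMSZ,Bit}.
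\end{remark}

\begin{conventions}
Modules and vector spaces are left ones unless we say otherwise. A product $UV$ of subsets is the additive span of the products $uv$, so $kf_jV$ is the $k$-span of $f_jV$. The functor $V\mapsto V^{(p)}$ is exact and preserves dimension. Filtrations are increasing, exhaustive, and zero in negative degrees. We give the zero module Krull dimension $0$. We write $\N_{<p}^n$ for $\{0,\ldots,p-1\}^n$.
\end{conventions}

\section{Frobenius frames}

Let $A=R^{(p)}$, which is again a smooth domain of dimension $n$. The Frobenius map of $R$ factors as
\[
R\xrightarrow{\ \iota\ }A\xrightarrow{\ \phi\ }R,\qquad \iota(s)=1\otimes s,\quad \phi(c\otimes s)=cs^p.
\]
Both maps induce homeomorphisms of spectra, $\iota$ is flat, and $\phi$ is finite locally free of rank $q$. A frame on $P$ is the same as an $A$-linear isomorphism $(\iota^*P)^{\oplus q}\to\phi_*P$.

\begin{ex}
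One cannot always take $P=R$. For a curve, the powers of the diagonal ideal filter $R\otimes_AR$ with quotients $\omega_R^{\otimes i}$, $0\le i<p$. So $R$ is not free over $A$ if $\omega_R$ has infinite order in the Picard group.
\end{ex}

We use two classical facts about finitely generated projective modules of rank greater than $n$ over a Noetherian domain of dimension $n$ \cite[Chapter IV]{Bass}. Such a module has a free summand of rank one (Serre), and two such modules with the same class in $K_0$ are isomorphic (Bass).

\begin{theorem}\label{frames}
Every smooth domain $R$ has a projective module $P$ that carries a frame.
\end{theorem}
\begin{proof}
Since $R$ and $A$ are regular, $K_0$ agrees for each of them with the Grothendieck group of finitely generated modules. Consider
\[
T=\phi_*-q\,\iota^*:K_0(R)\to K_0(A).
\]
Let $G_j\subseteq K_0\otimes\Q$ be spanned by the modules of dimension at most $j$, with $G_{-1}=0$. Take a prime $\fp\subset R$ with $\dim R/\fp=j$, and let $\fp'=\phi^{-1}(\fp)$. The $A$-modules $\phi_*(R/\fp)$ and $\iota^*(R/\fp)$ both have support $V(\fp')$. Let $\alpha>0$ and $\beta$ be their lengths at $\fp'$. We have
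\[
R\otimes_A\iota^*(R/\fp)=R/\fp^{[p]}.
\]
At $\fp'$ the left side has length $q\beta$ over $A$. The right side has length $p^{n-j}\alpha$, because $R_\fp$ is regular of dimension $n-j$. Hence
\[
T[R/\fp]\equiv\alpha(1-p^{n-j})[A/\fp']\pmod{G_{j-1}(A)}.
\]
Every prime of $A$ has the form $\fp'$. By induction on $j$, the map $T$ therefore sends $G_j(R)$ onto $G_j(A)$ for all $j<n$. The case $j=n$ of the congruence says that $T[R]\in G_{n-1}(A)$. So $T([R]-z)=0$ for some $z\in G_{n-1}(R)$.

A suitable multiple of $[R]-z$ comes from a class $y\in K_0(R)$ of rank greater than $n$ with $Ty=0$ in $K_0(A)$. Write $y=[P']-[R^m]$ and split off $m$ free summands from $P'$ by Serre's theorem, to get $y=[P]$. The projective $A$-modules $\phi_*P$ and $(\iota^*P)^{\oplus q}$ have the same class and have rank greater than $n$, so they are isomorphic.
\end{proof}

Fix $P$ of rank $r$ with a frame, and let $E=\EE^0=\End_R(P)$. For an $R$-module $M$, put $\wt M=P\otimes_RM$. For $\varphi\in\EE^1$ and $u=y\otimes m\in\wt M$, define
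\[
\varphi\otimes u=\varphi(y)\otimes(1\otimes m)\in\wt{\mF(M)}.
\]
This extends additively in $u$, and $(\psi\varphi\psi')\otimes u=\psi(\varphi\otimes\psi'u)$ for $\psi,\psi'\in E$. If $M$ is an $\FF$-module, then $\varphi\in\EE^e$ acts on $\wt M$ by $y\otimes m\mapsto\varphi(y)\otimes F^em$. We write $\theta$ for the map $P\otimes\theta_M$. It satisfies $\theta(\varphi\otimes u)=\varphi u$, and its kernel and cokernel are $\wt K_M$ and $\wt C_M$.

\begin{lem}\label{morita}\leavevmode
\begin{enumerate}[(i)]
\item The functor $M\mapsto\wt M$ is an equivalence from $\FF$-modules to $\EE$-modules.
\item For every $R$-module $M$, the map $\bigoplus_j\wt M^{(p)}\to\wt{\mF(M)}$ sending $(c_j\otimes u_j)_j$ to $\sum_jc_jf_j\otimes u_j$ is bijective.
\item We have $\EE=E\oplus\bigoplus_jkf_j\EE$, and each map $\EE^{(p)}\to kf_j\EE$, $c\otimes\varphi\mapsto cf_j\varphi$, is bijective.
\end{enumerate}
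\end{lem}
\begin{proof}
(i) Sending $y\otimes sF^e\otimes\lambda$ to the map $z\mapsto s\lambda(z)^{p^e}y$ identifies $P\otimes_RRF^e\otimes_RP^\vee$ with $\EE^e$. Indeed, this is clear for free modules and passes to direct summands. The identification respects products, so $\EE$ is the endomorphism ring of the right $\FF$-module $P\otimes_R\FF$. That module is a progenerator, and tensoring with it is the functor in question.

(ii) Tensor the isomorphism of Definition \ref{framedef} over $A$ with $M^{(p)}$, and use $R\otimes_AM^{(p)}=\mF(M)$.

(iii) Apply (ii) to $M=\FF\otimes_RP^\vee$. Here $\wt M=\EE$, and $\theta$ is injective with image $\bigoplus_{e\ge1}\EE^e$.
\end{proof}

\section{Filtrations and strictness}

\begin{dfn}\label{system}
A \textit{Bernstein system} on $R$ consists of algebra generators $x_1,\ldots,x_N$ of $R$, a projective module $P$ with a frame, positive integers $w_1,\ldots,w_q$, and a filtration $k=E_0\subseteq E_1\subseteq\cdots$ of $E$ by finite-dimensional subspaces with $E_iE_j\subseteq E_{i+j}$. Writing $R_i$ for the span of the monomials of degree at most $i$ in the generators, we require:
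\begin{enumerate}
\item[(B1)] $R_1\subseteq E_1$, and $E_{i+1}=R_1E_i$ for $i\gg0$;
\item[(B2)] $E_df_j\subseteq\sum_lkf_lE_{d+w_j-w_l}$ for all $d$ and $j$.
\end{enumerate}
The \textit{Bernstein filtration} on $\EE$ is defined recursively by
\begin{equation}\label{recursion}
\B_i=E_i\oplus\bigoplus_jkf_j\B_{i-w_j}.
\end{equation}
\end{dfn}

By Lemma \ref{morita}(iii), the sum is direct and the finite-dimensional spaces $\B_i$ exhaust $\EE$. Induction on $i$ and (B2) give
\[
E_d\,kf_j\B_{i-w_j}\subseteq\sum_lkf_lE_{d+w_j-w_l}\B_{i-w_j}\subseteq\sum_lkf_l\B_{i+d-w_l},
\]
so that $E_d\B_i\subseteq\B_{i+d}$. Since also $f_j\B_i\subseteq\B_{i+w_j}$, we get $\B_{i'}\B_i\subseteq\B_{i+i'}$. Thus $\B$ is the smallest ring filtration with $E_d\subseteq\B_d$ and $f_j\in\B_{w_j}$. Let $\A=\gr_\B\EE$. By \eqref{recursion}, its Hilbert series is that of $\gr E$ divided by $g(t)=1-\sum_jt^{w_j}$.

\begin{ex}\label{polysystems}
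Let $R=k[x_1,\ldots,x_n]$, $P=R$, $E_i=R_i$ and $f_v=x^vF$. If $\alpha+v=u+p\beta$ with $u,v\in\N_{<p}^n$, then $x^\alpha f_v=f_ux^\beta$. Here $|\beta|\le|\alpha|+|v|-|u|$, so the weights $w_v=|v|+1$ satisfy (B2). With these weights $\B$ is the word length filtration of \cite{Lew}, and $g(t)=1-t(1+\cdots+t^{p-1})^n$.

We also have $|\beta|\le|\alpha|$, so the weights $w_v=1$ satisfy (B2) as well. We call this the \textit{unweighted system}. It has $g(t)=1-qt$.
\end{ex}

\begin{prop}
Every frame is part of a Bernstein system with all weights equal to $1$.
\end{prop}
\begin{proof}
Choose algebra generators $z_1,\ldots,z_m$ of $R$, with degree filtration $S_\bullet$. Choose a finite-dimensional subspace $U\subseteq E$ that contains $1$ and generates $E$ over $R$. Since $\EE^1=\sum_lkf_lE$, there is a $c\ge1$ such that
\[
UU\subseteq S_cU\qquad\text{and}\qquad z^vUf_j\subseteq\sum_lkf_lS_cU\quad\text{for all $j$ and all }v\in\N_{<p}^m.
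\]
Every monomial has the form $z^v(z^\beta)^p$, and $s^p\varphi=\varphi s$ for $s\in R$ and $\varphi\in\EE^1$. Hence
\[
S_dUf_j\subseteq\sum_lkf_lS_{\lfloor d/p\rfloor+c}U\qquad\text{for all }d.
\]
Take a basis of $S_{4c}$ as the new generators, so that $R_i=S_{4ci}$. Put $E_i=S_{4ci}+S_{4ci-c}U$ for $i\ge1$. This filtration is multiplicative and satisfies (B1). It satisfies (B2) because $E_i\subseteq S_{4ci}U$ and $4ci/p+c\le4ci-c$ for $i\ge1$.
\end{proof}

From now on we fix a Bernstein system.

\begin{dfn}
A \textit{filtration} on an $\FF$-module $M$ is a filtration $\Omega$ of $\wt M$ by finite-dimensional subspaces with $\B_i\Omega_j\subseteq\Omega_{i+j}$. It is \textit{good} if $\gr_\Omega\wt M$ is finitely generated over $\A$, and \textit{great} if $\gr_\Omega\wt M$ is finitely presented. Its Hilbert series is $\HS_\Omega(t)=\sum_i\dim_k(\Omega_i/\Omega_{i-1})t^i$.
\end{dfn}

By induction on the degree, the good filtrations are those of the form $\Omega_i=\sum_s\B_{i-a_s}u_s$, for finitely many generators $u_s$ of $\wt M$ and integers $a_s\ge0$. So $M$ has a good filtration exactly when it is finitely generated.

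A filtration $\Omega$ induces a filtration of $\wt{\mF(M)}$ by
\[
\Omega_i^*=\sum_jkf_j\otimes\Omega_{i-w_j}.
\]
We have $\theta(\Omega_i^*)\subseteq\Omega_i$, and Lemma \ref{morita}(ii) gives $\Omega_i^*\cong\bigoplus_j\Omega_{i-w_j}^{(p)}$. In particular,
\begin{equation}\label{gtimes}
\frac{g(t)\HS_\Omega(t)}{1-t}=\sum_i(\dim_k\Omega_i-\dim_k\Omega_i^*)\,t^i.
\end{equation}

\begin{lem}\label{contract}
For all $d$ and $i$ we have $E_d\Omega_i^*\subseteq\Omega_{i+d}^*$ and $R_d\Omega_i^*\subseteq\Omega^*_{i+\lfloor d/p\rfloor+N(p-1)}$.
\end{lem}
\begin{proof}
The first inclusion follows from (B2). For the second, write a monomial of degree at most $d$ as $x^v(x^\beta)^p$, with $|v|\le N(p-1)$ and $|\beta|\le d/p$. It sends $f_j\otimes u$ to $x^v(f_j\otimes x^\beta u)$, and we apply the first inclusion to $x^v$.
\end{proof}

Call a filtration $\Sigma$ of an $R$-module by finite-dimensional subspaces \textit{$R$-good} if $R_1\Sigma_i\subseteq\Sigma_{i+1}$, with equality for $i\gg0$. Since $\gr R$ is Noetherian and generated in degree one, the induced filtrations on submodules and quotients are again $R$-good. The next theorem makes no assumption on $K_M$.

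\begin{theorem}\label{strict}
Let $\Omega$ be a good filtration on $M$. Then $\Omega_i\cap\Img\theta=\theta(\Omega_i^*)$ for $i\gg0$, and the image $\overline\Omega$ of $\Omega$ in $\wt C_M$ is $R$-good.
\end{theorem}
\begin{proof}
Write $\Omega_i=\sum_s\B_{i-a_s}u_s$ and put $\Sigma_i=\sum_sE_{i-a_s}u_s$. By (B1), $\Sigma$ is an $R$-good filtration of its union. By \eqref{recursion},
\[
\Omega_i=\Sigma_i+\theta(\Omega_i^*).
\]
This proves the claim about $\overline\Omega$. With $\Sigma_i'=\Sigma_i\cap\Img\theta$, it also gives $\Omega_i\cap\Img\theta=\Sigma_i'+\theta(\Omega_i^*)$.

The filtration $\Sigma'$ is $R$-good, so there is an $i_0$ with $\Sigma_i'=R_{i-i_0}\Sigma_{i_0}'$ for $i\ge i_0$. Choose $i_1$ with $\Sigma_{i_0}'\subseteq\theta(\Omega_{i_1}^*)$. Since $\theta$ is $R$-linear, Lemma \ref{contract} gives
\[
\Sigma_i'\subseteq\theta\bigl(\Omega^*_{i_1+\lfloor(i-i_0)/p\rfloor+N(p-1)}\bigr).
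\]
The index on the right is at most $i$ when $i$ is large.
\end{proof}

\section{Graded $\A$-modules and Hilbert series}

Let $\EE_+=\bigoplus_{e\ge1}\EE^e$ and $\A_+=\gr_\B\EE_+$. Then $\A_+$ is a two-sided ideal concentrated in positive degrees. The quotient $\A/\A_+=\gr E$ is a finite $\gr R$-module by (B1). By \eqref{recursion} and Lemma \ref{morita}(iii), we have $\A_+\cong\bigoplus_j\A^{(p)}(-w_j)$ as graded $(k,\A)$-bimodules. For a graded $\A$-module $Q$, consider the multiplication map
\[
\Theta_Q:\A_+\otimes_\A Q\to Q.
\]
Its source is $\bigoplus_jQ^{(p)}(-w_j)$, which is exact in $Q$. If $Q=\gr_\Omega\wt M$, then this source is $\gr_{\Omega^*}\wt{\mF(M)}$, and $\Theta_Q=\gr\theta$.

\begin{prop}\label{gradedfp}
A finitely generated graded $\A$-module $Q$ is finitely presented if and only if $\Ker\Theta_Q$ is finite-dimensional over $k$.
\end{prop}
\begin{proof}
Choose a graded exact sequence $0\to H\to G\to Q\to0$ with $G$ free of finite rank. Since $\Theta_G$ is injective, the snake lemma gives an exact sequence
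\[
0\to\Ker\Theta_Q\to H/\A_+H\to G/\A_+G.
\]
The last term is finite over the Noetherian ring $\gr R$. By the graded Nakayama lemma, $H$ is finitely generated over $\A$ if and only if $H/\A_+H$ is finite over $\gr R$. So $Q$ is finitely presented if and only if $\Ker\Theta_Q$ is finite over $\gr R$.

Lemma \ref{contract}, applied to $\wt M=\EE$ with $\Omega=\B$, shows that $[\gr R]_d\,\A_+=0$ once $d>d/p+N(p-1)$. So $\gr R$ acts on $\Ker\Theta_Q$ through a finite-dimensional quotient, and the claim follows.
\end{proof}

For a finitely generated $R$-module $L$ with an $R$-good filtration $\Sigma$, the function $\dim_k\Sigma_i$ is eventually a polynomial of degree $\dim L$. We put
\[
\deg_dL=\lim_{i\to\infty}\frac{d!\,\dim_k\Sigma_i}{i^d}\in\N\cup\{\infty\}.
\]
This does not depend on $\Sigma$ and is additive in short exact sequences. A prime filtration of $L$ shows that $\deg_d\wt L=r\deg_dL$. For arbitrary $L$, we define $\deg_dL$ as the supremum over the finitely generated submodules.

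\begin{theorem}\label{hilbert}
Let $\Omega$ be any good filtration on a finitely generated $\FF$-module $M$, and let $d=\dim C_M$.
\begin{enumerate}[(i)]
\item Let $\HS_K(t)$ be the Hilbert series of the filtration $\Omega^*\cap\wt K_M$. There is an $a_0(t)\in\Z[t]$ with $a_0(1)=r\deg_dC_M$ such that
\[
g(t)\HS_\Omega(t)=\frac{a_0(t)}{(1-t)^d}-\HS_K(t).
\]
\item The filtration $\Omega$ is great if and only if $K_M$ has finite length.
\item If $K_M$ has finite length, then $\HS_\Omega(t)=a(t)/\bigl((1-t)^dg(t)\bigr)$, where $a(t)\in\Z[t]$ and
\[
a(1)=r\,(\deg_dC_M-\deg_dK_M).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem \ref{strict}, the sequence
\begin{equation}\label{fourterm}
0\to\Omega_i^*\cap\wt K_M\to\Omega_i^*\xrightarrow{\theta}\Omega_i\to\overline\Omega_i\to0
\end{equation}
is exact for $i\gg0$. So by \eqref{gtimes}, the coefficient of $t^i$ in $\bigl(g(t)\HS_\Omega(t)+\HS_K(t)\bigr)/(1-t)$ is $\dim_k\overline\Omega_i$ for $i\gg0$. As $\overline\Omega$ is $R$-good, this is eventually a polynomial in $i$ with leading term $r\deg_d(C_M)\,i^d/d!$. The series is therefore $a_0(t)/(1-t)^{d+1}$ with $a_0$ as stated.

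(ii) In degree $i$, the kernel of $\gr\theta$ is $\bigl(\Omega_i^*\cap\theta^{-1}(\Omega_{i-1})\bigr)/\Omega_{i-1}^*$. For $i\gg0$, Theorem \ref{strict} gives $\theta^{-1}(\Omega_{i-1})=\Omega_{i-1}^*+\wt K_M$, and this quotient becomes
\[
(\Omega_i^*\cap\wt K_M)/(\Omega_{i-1}^*\cap\wt K_M).
\]
So $\Ker(\gr\theta)$ is finite-dimensional if and only if $\wt K_M$ is, that is, if and only if $K_M$ has finite length. Now apply Proposition \ref{gradedfp}.

(iii) Here $\HS_K$ is a polynomial with $\HS_K(1)=r\dim_kK_M$. Take $a(t)=a_0(t)-(1-t)^d\HS_K(t)$, and note that $\deg_dK_M=0$ if $d>0$.
\end{proof}

If $n\ge1$, then $g(1)=1-q\ne0$, so the number $d$ in (iii) is the order of the pole of $\HS_\Omega$ at $t=1$.

\begin{dfn}
An $\FF$-module is \textit{$F$-holonomic} if it has a great filtration for which $g(t)\HS_\Omega(t)$ is a polynomial. Its \textit{multiplicity} is the value of this polynomial at $t=1$, divided by $r$.
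\end{dfn}

By Theorem \ref{hilbert}, a finitely generated module $M$ is $F$-holonomic if and only if $K_M$ and $C_M$ have finite length. Its multiplicity is then $\dim_kC_M-\dim_kK_M$. Neither notion depends on the Bernstein system.

\section{Generic sections of an $\FF$-module}

For $0\le d\le n$, take indeterminates $u_{ab}$ and $z_a$, with $1\le a\le d$ and $1\le b\le N$. Put
\[
k_d=k(u_{ab},z_a),\qquad R^{[d]}=(k_d\otimes_kR)\big/\bigl(z_a-\textstyle\sum_bu_{ab}x_b\ :\ 1\le a\le d\bigr),\qquad L^{[d]}=R^{[d]}\otimes_RL
\]
for an $R$-module $L$. The following facts are classical.

\begin{lem}\label{sections}
The ring $R^{[d]}$ is flat over $R$, and is a smooth domain of dimension $n-d$ over $k_d$. For every $R$-module $L$ we have $\dim_{k_d}L^{[d]}=\deg_dL$.
\end{lem}
\begin{proof}
We may assume $d\ge1$. The scheme $\Spec R^{[d]}$ is the generic fiber of
\[
\Spec R\times\mathbb A^{dN}\to\mathbb A^{dN}\times\mathbb A^d,\qquad(x,u)\mapsto\bigl(u,(\textstyle\sum_bu_{ab}x_b)_a\bigr).
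\]
So $R^{[d]}$ is a localization of $R[u_{ab}]$. The map is smooth of relative dimension $n-d$ wherever the $d$ covectors $\sum_bu_{ab}\,dx_b$ are independent. The $dx_b$ span every cotangent space of $\Spec R$, so independence fails in codimension $n-d+1$. The locus of failure thus has dimension $dN+d-1$ and misses the generic fiber. That fiber is nonempty because smooth maps are open.

Both sides of the last formula are additive on finitely generated modules and commute with directed unions. So we may take $L=R/\fp$. The left side is then the length of the intersection of $V(\fp)\subseteq\mathbb A^N$ with the generic affine subspace of codimension $d$. According as $\dim R/\fp$ is less than, equal to, or greater than $d$, this length is zero, the degree of the projective closure of $V(\fp)$, or infinite. The same is true of $\deg_d(R/\fp)$.
\end{proof}

If $M$ is a finitely generated $\FF$-module, the rule $F(s\otimes m)=s^p\otimes Fm$ makes $M^{[d]}$ a finitely generated module over the ring of Frobenius operators of $R^{[d]}$. Its structure morphism is $R^{[d]}\otimes\theta_M$. The preceding sections apply to it, with ground field $k_d$.

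\begin{theorem}\label{general}
For every finitely generated $\FF$-module $M$ there is a least $d=\delta(M)\le n$ such that $M^{[d]}$ is $F$-holonomic. It is the least $d$ with $\deg_d(K_M\oplus C_M)<\infty$, and the multiplicity of this section is
\[
e(M)=\deg_dC_M-\deg_dK_M.
\]
If $M$ has a great filtration, then $\delta(M)$ and $e(M)$ are the numbers $d$ and $a(1)/r$ of Theorem \ref{hilbert}(iii).
\end{theorem}
\begin{proof}
By flatness, the structure morphism of $M^{[d]}$ has kernel $K_M^{[d]}$ and cokernel $C_M^{[d]}$. By Lemma \ref{sections}, their dimensions over $k_d$ are $\deg_dK_M$ and $\deg_dC_M$. Theorem \ref{hilbert} over $k_d$ now gives the criterion for $M^{[d]}$ to be $F$-holonomic and the value of its multiplicity. The last sentence follows by comparison with Theorem \ref{hilbert}(iii).

It remains to see that $M^{[n]}$ is $F$-holonomic. For this we show that every finitely generated module is $F$-holonomic when $n=0$. In that case $R$ is finite over $k$, so $C_M$ is finite-dimensional. Also $q=1$, so a good filtration has $\dim_k\Omega_i^*=\dim_k\Omega_{i-w_1}\le\dim_k\Omega_i$. By \eqref{fourterm},
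\[
\dim_k(\Omega_i^*\cap\wt K_M)\le\dim_k\overline\Omega_i\le\dim_k\wt C_M\qquad\text{for }i\gg0.
\]
Hence $K_M$ is finite-dimensional too.
\end{proof}

We call $\delta(M)$ and $e(M)$ the \textit{Bernstein dimension} and \textit{multiplicity} of $M$. When $\delta(M)>0$, the multiplicity depends on the generators $x_b$, as any degree does.

\begin{lem}[Emerton]\label{fp}
A finitely generated $\FF$-module $M$ is finitely presented if and only if $K_M$ is finitely generated over $R$.
\end{lem}
\begin{proof}
Choose $0\to H\to G\to M\to0$ with $G$ free of finite rank. The exact sequence $0\to K_M\to C_H\to C_G$ shows that $K_M$ is finitely generated if and only if $C_H$ is. The latter holds if $H$ is finitely generated over $\FF$.

Conversely, suppose that $C_H$ is finitely generated. Let $G_e\subseteq G$ consist of the elements of degree at most $e$ in $F$, and let $H_e=H\cap G_e$, a finitely generated $R$-module. Choose $e_0$ such that $H_{e_0}$ maps onto $C_H$. The map $\theta_G$ is injective and $\theta_G^{-1}(G_e)=\mF(G_{e-1})$. Exactness of $\mF$ therefore gives $G_e\cap\Img\theta_H=RFH_{e-1}$. So $H_e=H_{e_0}+RFH_{e-1}$ for $e\ge e_0$, and $H_{e_0}$ generates $H$ over $\FF$.
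\end{proof}

In particular, $F$-holonomic modules are finitely presented, and $\delta(M)=\dim(K_M\oplus C_M)$ for every finitely presented $M$.

\begin{theorem}\label{category}
For each $d$, the finitely presented $\FF$-modules with $\delta(M)\le d$ are closed under kernels, images, cokernels and extensions. The function $e_d(M)=\deg_dC_M-\deg_dK_M$ is additive on them. It equals $e(M)$ if $\delta(M)=d$, and $0$ if $\delta(M)<d$.
\end{theorem}
\begin{proof}
The class consists of the finitely generated $M$ for which $K_M$ and $C_M$ are finitely generated of dimension at most $d$. A short exact sequence $0\to M'\to M\to M''\to0$ yields
\[
0\to K_{M'}\to K_M\to K_{M''}\to C_{M'}\to C_M\to C_{M''}\to0.
\]
So if the three modules are finitely generated and two of them are in the class, then so is the third, and $e_d$ is additive. This handles extensions.

Let $I$ be the image of a map $M_1\to M_2$ in the class. Then $I$ is finitely generated, $K_I\subseteq K_{M_2}$, and $C_I$ is a quotient of $C_{M_1}$. So $I$ is in the class. Since $I$ is finitely presented, the kernel of the map is finitely generated. The cokernel is finitely generated as well, and the previous paragraph applies to both.
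\end{proof}

\section{The length of a unit module}

Let $M$ be a unit module. The ring $\DD=\bigcup_e\End_{R^{(p^e)}}(R)$ acts on $M$ through the isomorphisms $M\cong\mF^e(M)=R\otimes_{R^{(p^e)}}M^{(p^e)}$ \cite[\S5]{Lyu}. Unit submodules are $\DD$-submodules, so $\ell_\DD(M)$ also bounds the length of $M$ as a unit module. The action is compatible with extension of $k$, and such an extension cannot decrease $\ell_\DD$.

For an $R$-submodule $L\subseteq M$, put $\Psi(L)=\theta_M(\mF(L))$. The operation $\Psi$ preserves and reflects inclusions, and the unit submodules are its fixed points. Suppose that $k$ is perfect. Morita theory for the progenerator $F^e_*R$ shows that $L$ is stable under $\End_{R^{p^e}}(R)$ exactly when it lies in the image of $\Psi^e$. This is Frobenius descent; see \cite[\S2]{ABL}. So the $\DD$-submodules are the submodules that lie in the image of every $\Psi^e$, and consequently
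\begin{equation}\label{descent}
\text{$\Psi$ is an automorphism of the ordered set of $\DD$-submodules of $M$.}
\end{equation}

\begin{theorem}\label{length}
Let $\Omega$ be any good filtration on a finitely generated unit module $M$. Then $g(t)\HS_\Omega(t)=(1-t)b(t)$ with $b(t)\in\N[t]$, and $\ell_\DD(M)\le b(1)$.
\end{theorem}
\begin{proof}
Identify $\wt{\mF(M)}$ with $\wt M$ through $\theta$. Then $\Omega_i^*\subseteq\Omega_i$, with equality for $i\gg0$ by Theorem \ref{strict}. By \eqref{gtimes}, the first claim holds with
\[
b(t)=\sum_i\dim_k(\Omega_i/\Omega_i^*)\,t^i.
\]
The frame and the filtrations extend to the perfect closure of $k$ without changing $b(t)$. So we may assume that $k$ is perfect.

For a $\DD$-submodule $L$ and $e\ge0$, put $L_e=P\otimes_R\Psi^{-e}(L)\subseteq\wt M$. By Lemma \ref{morita}(ii), each $f_j$ is injective on $\wt M$, and $\wt M=\bigoplus_jf_j\wt M$ and $L_e=\bigoplus_jf_jL_{e+1}$. Hence
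\begin{equation}\label{digits}
L_e\cap\Omega_i^*=\bigoplus_jf_j(L_{e+1}\cap\Omega_{i-w_j}).
\end{equation}
Define
\[
\nu_e(L)=\sum_i\dim_k\frac{L_e\cap\Omega_i}{L_e\cap\Omega_i^*},
\]
so that $\nu_e(0)=0$ and $\nu_e(M)=b(1)$.

Let $L'\subsetneq L$ be $\DD$-submodules. For every $i$, the natural map
\[
\frac{L'_e\cap\Omega_i}{L'_e\cap\Omega_i^*}\to\frac{L_e\cap\Omega_i}{L_e\cap\Omega_i^*}
\]
is injective. Since $L'_e\subsetneq L_e$, there is a least $i(e)\ge0$ with $L'_e\cap\Omega_{i(e)}\ne L_e\cap\Omega_{i(e)}$. The two numerators differ for $i\ge i(e)$. By \eqref{digits} and $w_j\ge1$, the two denominators agree for $i\le i(e+1)$. So the map is not surjective for $i(e)\le i\le i(e+1)$, and
\[
\nu_e(L)-\nu_e(L')\ge i(e+1)-i(e)+1.
\]
This also holds when the range is empty, since the left side is nonnegative. Summing over $0\le e<s$ gives
\[
\sum_{e<s}\bigl(\nu_e(L)-\nu_e(L')\bigr)\ge s-i(0).
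\]
Now add these inequalities along a strict chain of $\DD$-submodules from $0$ to $M$ with $\ell$ steps. We get $s\,b(1)\ge\ell s-C$, with $C$ independent of $s$. Letting $s\to\infty$ gives $\ell\le b(1)$.
\end{proof}

For localizations of a polynomial ring, generic sections let us count the composition factors one codimension at a time. We need a fact from \cite{Lyu}, whose proof we recall.

\begin{lem}\label{simple}
Let $k$ be perfect, and let $S$ be a simple unit module with $\ell_\DD(S)<\infty$. Then $S$ is semisimple over $\DD$ and has exactly one associated prime.
\end{lem}
\begin{proof}
The socle of $S$ over $\DD$ is nonzero, and it is fixed by $\Psi$ because of \eqref{descent}. So it equals $S$. For an associated prime $\fp$, the $\fp$-power torsion of $S$ is a nonzero unit submodule, since Frobenius is flat. So it equals $S$, and every associated prime contains $\fp$. By symmetry there is only one.
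\end{proof}

\begin{theorem}\label{sharp}
Let $R=k[x_1,\ldots,x_n]$ and let $h\in R$ be nonzero of degree $m$. Then
\[
\ell_\DD(R_h)\le\sum_{c=0}^n\binom mc,
\]
with equality if $h$ defines $m$ hyperplanes in general position.
\end{theorem}
\begin{proof}
For the inequality we may assume that $k$ is algebraically closed. The unit module $R_h$ is generated by $1/h$, so it has finite length by Theorem \ref{length}. Let $S_1,\ldots,S_t$ be its composition factors as a unit module, and let $\fp_i$ be the associated prime of $S_i$. It suffices to prove, for each $c$, that
\begin{equation}\label{codim}
\sum_{\operatorname{ht}\fp_i=c}\ell_\DD(S_i)\le\binom mc.
\end{equation}
Let $k'$ be an algebraic closure of $k_{n-c}$, and let $R'=k'\otimes_{k_{n-c}}R^{[n-c]}$. This is a polynomial ring $k'[y_1,\ldots,y_c]$, flat over $R$, in which $h$ has degree at most $m$. The unit module $R'_h$ has a filtration with unit quotients $S_i'=R'\otimes_RS_i$.

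An element $u$ of a unit module over $R'$ can be written uniquely as $\sum_{v\in\N_{<p}^c}y^vF(u_v)$. Put $\kappa(u)=u_{(p-1,\ldots,p-1)}$. This Cartier operator is $p^{-1}$-linear over $k'$ and commutes with maps of unit modules. It is unchanged by a translation of the $y_l$, since a translation alters $y^v$ only by monomials properly dividing it.

We first examine $\kappa$ on $R'_h$. For $s\in R'$ and $e\ge1$ we have
\[
\kappa(s/h^{p^e})=\kappa(s)/h^{p^{e-1}},\qquad\kappa(s/h)=\kappa(sh^{p-1})/h,\qquad\deg\kappa(s)\le\frac{\deg s-c(p-1)}p.
\]
It follows that $\deg\kappa(sh^{p-1})-(m-c)\le\bigl(\deg s-(m-c)\bigr)/p$. So every orbit of $\kappa$ eventually enters and stays in
\[
V=\{s/h:\deg s\le m-c\},\qquad\dim_{k'}V=\binom mc.
\]
In particular $\kappa$ is locally finite on $R'_h$ and on its unit subquotients. By Fitting's lemma, each of these is functorially the direct sum of a \textit{stable part}, on which $\kappa$ is bijective, and a part on which $\kappa$ is locally nilpotent. Taking the stable part is therefore exact, and the stable part of $R'_h$ lies in $V$. So the dimensions of the stable parts of the $S_i'$ add up to at most $\binom mc$.

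Next, the $R'$-socle of $S_i'$ lies in its stable part. Indeed, let $u$ be killed by a maximal ideal, which after a translation is $(y_1,\ldots,y_c)$. Expanding the equations $y_lu=0$ and using uniqueness, we find that $u_v=0$ whenever some $v_l<p-1$, and that $y_l\kappa(u)=0$ for all $l$. So $\kappa$ maps the annihilator of this maximal ideal injectively into itself. That annihilator has no locally nilpotent part, as claimed.

Finally, suppose that $\operatorname{ht}\fp_i=c$. By Lemma \ref{simple}, $S_i$ is a direct sum of $\ell_\DD(S_i)$ submodules, each containing a copy of $R/\fp_i$. By Lemma \ref{sections}, $R'\otimes_RR/\fp_i$ is nonzero and of finite length. So the socle of $S_i'$ has dimension at least $\ell_\DD(S_i)$. This proves \eqref{codim}.

Now let $h=h_1\cdots h_m$ define hyperplanes in general position, over any $k$. For $J\subseteq\{1,\ldots,m\}$ with $|J|\le n$, let $R_J$ be the localization of $R$ at $\prod_{j\in J}h_j$. The prime $\fp=(h_j:j\in J)$ has height $|J|$ and contains no other $h_j$. So the image of $R_J$ in $R_h/\sum_{J'\not\supseteq J}R_{J'}$ localizes at $\fp$ to $H_\fp^{|J|}(R_\fp)\ne0$. If we list the sets $J$ in order of size, the partial sums of the $R_J$ therefore form a strict chain of $\DD$-submodules. Starting from $0$, it has $\sum_{c\le n}\binom mc$ steps.
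\end{proof}

If $I=(h_1,\ldots,h_s)$, then $H^i_I(R)$ is a subquotient of the $i$th term of the \v Cech complex. Writing $m_J=\sum_{j\in J}\deg h_j$, we obtain $\ell_\DD(H^i_I(R))\le\sum_{|J|=i}\sum_{c\le n}\binom{m_J}c$.

In the closing examples, $R=k[x_1,\ldots,x_n]$ with $n\ge1$ carries the unweighted system of Example \ref{polysystems}, and $\mathfrak m=(x_1,\ldots,x_n)$.

\begin{ex}
For $M=\FF/\FF\mathfrak m$ we have $K_M=0$ and $C_M=k$. The filtration $\B_i\cdot1$ has Hilbert series $1/(1-qt)$, and $e(M)=1$. For $M=R/\mathfrak m$ with its usual Frobenius action, $C_M=0$ and $K_M=\mathfrak m/\mathfrak m^{[p]}$. The Hilbert series is $1=(1-qt)/g(t)$, and $e(M)=1-q$.
\end{ex}

\begin{ex}
Let $h$ have degree $m$, and filter $R_h$ by $\Omega_i=\B_iV$, where $V$ consists of the fractions $s/h$ with $\deg s\le m$. If $\deg s\le m+1$, then $sh^{p-1}$ is a combination of monomials $x^v(x^\beta)^p$ with $v\in\N_{<p}^n$ and $|\beta|\le m$. So $R_1V\subseteq\Omega_1^*$, and Lemma \ref{contract} gives $\Omega_i=R_iV+\Omega_i^*=\Omega_i^*$ for $i\ge1$. Thus
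\[
\HS_\Omega(t)=\binom{m+n}n\frac{1-t}{1-qt}.
\]
The multiplicity is $0$, and Theorem \ref{length} gives $\ell_\DD(R_h)\le\binom{m+n}n$. This has the same leading term in $m$ as the optimal bound.
\end{ex}

\begin{ex}\label{nongreat}
Let $n\ge2$ and $M=R/(x_1)$, with its usual Frobenius action. Then $C_M=0$ and $K_M=(x_1)/(x_1^p)$, so $M$ is finitely presented but has no great filtration. The space $\Omega_i=\B_i\cdot1$ is spanned by the monomials in $x_2,\ldots,x_n$ with all exponents less than $p^i$. Hence
\[
g(t)\HS_\Omega(t)=\frac{(1-p^nt)(1-t)}{1-p^{n-1}t},
\]
which has a pole away from $t=1$. The section $M^{[n-1]}$ is the residue field at a rational point of the affine line over $k_{n-1}$. It is $F$-holonomic, and we find $\delta(M)=n-1$ and $e(M)=1-p$.
\end{ex}

\end{document}
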